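\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Lindeberg's theorem for coalescing forests]{From infinite urn schemes to Lindeberg's theorem for all coalescing forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random forests in which every vertex chooses its parent independently, with an arbitrary law, among the earlier vertices. Examples are Karlin's infinite urn scheme, the Hammond--Sheffield forest, and the genealogies of voter models and of coalescing or annihilating random walks. We prove that Lindeberg's theorem holds verbatim for sums of arbitrary functions of the trees. In particular, every such sum with bounded summands is asymptotically normal as soon as its variance diverges, at a rate that depends on the variance alone. There is no assumption on the geometry, or on the number or sizes of the trees. We deduce a functional central limit theorem, which extends the decompositions of Durieu and Wang from urns to forests. We also prove a Lee--Yang theorem for these forests, and obtain Gaussian fluctuations for the occupancy and odd-occupancy processes of the Hammond--Sheffield forest.
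\end{abstract}
\maketitle

\section{Introduction}

In the infinite urn scheme, balls fall independently into countably many boxes. Let $Z(n)$ be the number of boxes hit by the first $n$ balls, and $U(n)$ the number hit an odd number of times. Karlin \cite{K} proved that both are asymptotically normal when the box probabilities vary regularly. For $Z(n)$ it is enough that the variance diverges \cite{Du,HJ}, and the same holds for the numbers of boxes with a prescribed count \cite{BG}. Durieu and Wang \cite{DW} attached random signs to the boxes and proved functional limit theorems. Their limits are decompositions of a time-changed Brownian motion and of fractional Brownian motion with Hurst index below $1/2$. Further functional results are in \cite{CK,GW}. These works rely on Poissonization, which makes the boxes independent.

The model of \cite{DW} was designed as a companion to that of Hammond and Sheffield \cite{HS}. There each integer chooses a parent at a random distance to its left, and the trees of the resulting forest play the role of the boxes. Poissonization is no longer available. The limit theorems for this forest and its relatives \cite{HS,BDW,IW,Dr} concern sums of independent colours of the trees. These are linear in the sizes of the trees, so their moments involve only a few ancestral lines at a time. A statistic such as $U(n)$ depends on the entire genealogy, and \cite[Section 2.3]{DW} singles out the parity rule on this forest as difficult. For coalescing particles on the line, nonlinear statistics have been studied by methods that use the ordering of the paths \cite{GF,Sn}.

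Both models are forests with independent parent choices. We show that this property alone produces the Gaussian limit, for every statistic that is a sum over the trees. Our results are the following.

\begin{itemize}
\item A sum of bounded functions of the trees is close to normal whenever its variance is large, uniformly over all forests and all functions (Theorem~\ref{t:main}). Hence Lindeberg's theorem holds as if the trees were independent (Corollary~\ref{c:lind}).
\item Under a H\"older bound on variances, a process of such sums converges to a Gaussian process if and only if its covariances converge (Theorem~\ref{t:func}). Convergence of the signed odd-occupancy process to fractional Brownian motion thus follows, in any stationary forest, from regular variation of one expectation (Corollary~\ref{c:fbm}).
\item Every such forest has a Lee--Yang property. As a consequence, the odd-occupancy count is distributed exactly as a sum of independent bounded variables (Theorem~\ref{t:LY}).
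\item For the Hammond--Sheffield forest with a power law, we find the order of the variances of $Z(n)$ and $U(n)$ and show that their fluctuations are jointly Gaussian (Theorem~\ref{t:HS}).
\end{itemize}

The trees partition the vertex set, so they can be strongly dependent. Two phenomena stand in the way of Theorem~\ref{t:main}. The summands may cancel, leaving a variance arbitrarily smaller than the sum of their variances. Also, a single tree may interact with all the others and take part in most of the variance. We reveal the forest from the roots upwards and show that the quadratic variation of the resulting martingale is concentrated. A decoupling step reduces this to a bound on the mass of the large trees, which is the core of the paper (Lemma~\ref{l:heavy}). The tools have classical models: the Efron--Stein inequality \cite{ES}, decoupling \cite{dG}, and the stopping-time arguments of martingale BMO theory \cite{Ga}.

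Section~\ref{s:model} defines the model and states the results. Section~\ref{s:qv} treats the quadratic variation, and Section~\ref{s:lim} derives the limit theorems. Sections~\ref{s:LY} and~\ref{s:HS} prove Theorems~\ref{t:LY} and~\ref{t:HS}.

\section{Forest schemes and main results}\label{s:model}

\subsection{Forest schemes and cluster statistics}
A \emph{forest scheme} has a finite set $\cR$ of roots and further vertices $1,\dots,n$. Write $V_t=\cR\cup\{1,\dots,t\}$. Each $x\in\{1,\dots,n\}$ chooses a parent in $V_{x-1}$ according to a probability $p(x,\cdot)$, independently of the other vertices. Let $D_x$ be the set of descendants of $x$, including $x$. For a root $u$ we call $C_u:=D_u$ its \emph{cluster}. A \emph{cluster statistic} is a random variable
\[
F=\sum_{u\in\cR}f_u(C_u),
\]
where the $f_u$ are arbitrary real functions on sets of vertices.

When every vertex chooses a root, this is an urn scheme whose balls may have different laws. When the vertices are space-time points, the ancestral lines are coalescing random walks and the clusters are those of the dual voter model. Giving a vertex a private root as a possible parent models a mutation. For a set $A$ of vertices, the numbers of clusters that meet $A$, that meet it in an odd number of points, or that meet it in exactly $r$ points are all cluster statistics. The first two count the survivors of coalescing and of annihilating walks started from $A$.

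Our bounds have absolute constants, so they pass to limits in law along which the variances converge. We use them in this way for infinite schemes. In the urn scheme one merges all boxes of large index. In the Hammond--Sheffield forest one turns the vertices in $(-M',-M]$ into roots, merges those in $(-\infty,-M']$ into one root, and lets $M'\to\infty$ and then $M\to\infty$.

\subsection{Main results}
Let $d(F)$ be the Kolmogorov distance between the law of $(F-\E F)/\sqrt{\Var F}$ and the standard normal law.

\begin{theorem}\label{t:main}
Let $F$ be a cluster statistic of any forest scheme, with $|f_u|\le1$ for all $u$ and $\sigma^2=\Var F>0$. Then
\[
d(F)\le C\Big(\frac{\log(2+\sigma)}{\sigma^2}\Big)^{1/5}
\qquad\text{and}\qquad
\|F-\E F\|_p\le C_p(1+\sigma),\quad p\ge2,
\]
where $C$ is absolute and $C_p$ depends only on $p$.
\end{theorem}

An integer-valued variable with bounded variance has an atom of mass bounded below. So a sequence of integer-valued cluster statistics with uniformly bounded summands is asymptotically normal \emph{if and only if} its variance tends to infinity. Linear combinations of cluster statistics are again cluster statistics. By the Cram\'er--Wold device, a standardized vector of statistics with uniformly bounded summands is therefore asymptotically normal whenever the least eigenvalue of its covariance matrix diverges.

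\begin{corollary}[Lindeberg's theorem]\label{c:lind}
Let $F_n=\sum_uf_{n,u}(C_u)$ be cluster statistics of any sequence of forest schemes, with variances $\sigma_n^2>0$. If for every $\epsilon>0$
\[
\frac1{\sigma_n^2}\sum_u\E\big[f_{n,u}(C_u)^2;\ |f_{n,u}(C_u)|>\epsilon\sigma_n\big]\longrightarrow0,
\]
then $d(F_n)\to0$.
\end{corollary}

\begin{remark}
Some condition on the summands is needed. With two roots and $p(x,\cdot)$ uniform we get P\'olya's urn, in which $|C_u|/n$ has a uniform limit. We do not claim that the rate in Theorem~\ref{t:main} is optimal.
\end{remark}

\begin{theorem}\label{t:func}
For each $n$, let $F_n(0)=0,F_n(1),\dots,F_n(n)$ be centered $\R^k$-valued cluster statistics of one forest scheme, with summands bounded uniformly in $n$. Suppose that for some $\gamma\in(0,1]$, $C<\infty$ and $\sigma_n>0$,
\begin{equation}\label{e:holder}
1+\E|F_n(j)-F_n(i)|^2\le C\sigma_n^2\Big(\frac{j-i}n\Big)^{\gamma},\qquad 0\le i<j\le n.
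\end{equation}
Then the processes $(F_n(\lfloor nt\rfloor)/\sigma_n)_{t\in[0,1]}$ are tight in $D([0,1],\R^k)$. Every subsequential limit is a continuous centered Gaussian process, whose covariance is the limit of the covariances. In particular, the processes converge if and only if their covariances converge.
\end{theorem}

To recover the setting of \cite{DW}, fix vertices $x_1,x_2,\dots$, the balls. Let $Z(n)$ and $U(n)$ count the clusters that contain at least one, respectively an odd number, of the first $n$ balls. Let $Z^\varepsilon(n)$ and $U^\varepsilon(n)$ be the same sums weighted by independent uniform signs $\varepsilon$, one for each cluster. These are cluster statistics too: add for each root $u$ a vertex that chooses $u$ or a dummy root with probability $1/2$ each, and read the sign of $u$ from this choice. Call the scheme \emph{stationary} if the law of the partition of $x_{i+1},\dots,x_{i+n}$ into clusters does not depend on $i$.

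\begin{corollary}\label{c:fbm}
Consider a stationary scheme.
\begin{enumerate}
\item If $\E U(n)$ varies regularly with index $2H>0$, then $U^\varepsilon(\lfloor nt\rfloor)/\sqrt{\E U(n)}$ converges in $D([0,1])$ to fractional Brownian motion with Hurst index $H$.
\item If $\E Z(n)$ varies regularly with index $\beta>0$, then $Z^\varepsilon(\lfloor nt\rfloor)/\sqrt{\E Z(n)}$ converges in $D([0,1])$ to $\mathbb B(t^\beta)$, where $\mathbb B$ is a Brownian motion.
\end{enumerate}
Suppose also that all clusters have roots. In either case, split the signed process into its conditional mean given $\varepsilon$ and the remainder. The normalized pair is tight, and each of its limit points decomposes the above limit into two independent Gaussian processes.
\end{corollary}

For parity there is an exact result.

\begin{theorem}\label{t:LY}
In any forest scheme, if $|\varphi_x|\le1$ for $1\le x\le n$ and $\re z_u>1/2$ for $u\in\cR$, then
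\begin{equation}\label{e:LY}
\E\prod_{u\in\cR}\Big(z_u+(1-z_u)\prod_{x\in C_u\setminus\{u\}}\varphi_x\Big)\ne0 .
\end{equation}
Let $A\subset\{1,\dots,n\}$ and $\Lambda\subset\cR$, and let $U$ be the number of $u\in\Lambda$ with $|C_u\cap A|$ odd. Then $U$ is distributed as a sum of independent $\{0,1,2\}$-valued variables, so $d(U)\le 2/\sqrt{\Var U}$. If $\Lambda=\cR$, then $U$ is distributed as a constant plus twice a sum of independent Bernoulli variables.
\end{theorem}

\begin{remark}
Give the roots independent spins, equal to $+1$ with probabilities $z_u>1/2$, and let every vertex copy its parent. This is a voter model. With $\varphi_x=e^{-2h_x}$, \eqref{e:LY} says that its spins $\varsigma_x$ satisfy $\E\exp(\sum_xh_x\varsigma_x)\ne0$ whenever all $\re h_x\ge0$. This is the Lee--Yang property. The proof uses reduction modulo $s^2-1$, a known operation on polynomials with the half-plane property \cite{COSW,Wa}. Stable polynomials were applied to other particle systems in \cite{BBL,LV}, and the factorization into quadratics appears in \cite{LPRS}.
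\end{remark}

\subsection{The Hammond--Sheffield forest}
Here $i\in\Z$ has parent $i-R_i$, where the $R_i$ are independent with law $\mu$ on $\{1,2,\dots\}$. The balls are $x_i=i$, and the scheme is stationary. The results above apply for every $\mu$. The next theorem shows that their variance hypotheses hold in the standard case.

\begin{theorem}\label{t:HS}
Let $\mu(k)\sim ck^{-1-\alpha}$ with $c>0$ and $0<\alpha<1/2$, and put $\gamma=(1-2\alpha)/(1-\alpha)$. Then
\[
\Var Z(n)\asymp\Var U(n)\asymp n^\gamma .
\]
Both $Z(n)$ and $U(n)$ are asymptotically normal, and $d(U(n))=O(n^{-\gamma/2})$. The processes $n^{-\gamma/2}(Z-\E Z,U-\E U)(\lfloor nt\rfloor)$ are tight, and every limit point is a continuous Gaussian process whose coordinates have variance of order $t^\gamma$.
\end{theorem}

We do not prove that the covariances in Theorem~\ref{t:HS} converge.

\section{Concentration of the quadratic variation}\label{s:qv}

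In this section $|f_u|\le1$, $\sigma^2=\Var F$, and $C$ denotes absolute constants. We order the roots arbitrarily and assume that there are at least two.

\subsection{Definitions and preliminary results}
Let $\cF_t$ be generated by the parents of $1,\dots,t$, and let $\ell(x)$ be the root of $x$. A quantity indexed by $x$ is \emph{predictable} if it is $\cF_{x-1}$-measurable. An example is
\[
\pi_{x,u}:=p(x,C_u)=\P(\ell(x)=u\mid\cF_{x-1}).
\]
For a function $\Phi$ of the clusters, let $\Phi(x,u)$ be its conditional mean given $\cF_{x-1}$ when $\ell(x)$ is set equal to $u$ and the later vertices choose their parents as usual. Thus $\E[\Phi\mid\cF_x]=\Phi(x,\ell(x))$. For distinct roots $u,w$ and for $S\subset\cR$, define the nonnegative quadratic forms
\[
\cE_{uw}(\Phi)=\E\sum_x\pi_{x,u}\pi_{x,w}\big(\Phi(x,u)-\Phi(x,w)\big)^2,
\qquad \cE_S=\sum_{u<w,\ u,w\in S}\cE_{uw}.
\]
Orthogonality of martingale increments gives $\Var\Phi=\cE_\cR(\Phi)$.

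The structural fact behind everything is the following. \emph{If $\ell(x)$ is switched from $u$ to $w$ and all later parents are kept, then $D_x$ moves from $C_u$ to $C_w$ and no other cluster changes.} Hence $\cE_{uw}(\Phi)$ is unchanged when we add to $\Phi$ a function of the clusters other than $C_u$ and $C_w$.

\begin{lemma}\label{l:add}
If each $\Phi_u$, $u\in S$, is a function of $C_u$ and $(C_v)_{v\notin S}$, then
\[
\cE_S\Big(\sum_{u\in S}\Phi_u\Big)\le2\sum_{u\in S}\Var\Phi_u .
\]
In particular, $\Var F\le2\sum_u\E f_u(C_u)^2$, whether or not the $f_u$ are bounded by $1$.
\end{lemma}
\begin{proof}
For $u,w\in S$ we have $\cE_{uw}(\sum\Phi_v)=\cE_{uw}(\Phi_u+\Phi_w)\le2\cE_{uw}(\Phi_u)+2\cE_{uw}(\Phi_w)$. Sum over pairs.
\end{proof}

Put $a_{x,u}=\Phi(x,u)-\Phi(x,w)$ for $\Phi=f_u(C_u)$ and any $w\ne u$. This does not depend on $w$. It is a function of $C_u\cap V_{x-1}$, and $|a_{x,u}|\le2$. Polarizing $\Var=\cE_\cR$ gives
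\begin{equation}\label{e:cov}
\Cov\big(f_u(C_u),f_w(C_w)\big)=-\E\sum_x\pi_{x,u}\pi_{x,w}a_{x,u}a_{x,w},\qquad u\ne w.
\end{equation}
The martingale $\E[f_u(C_u)\mid\cF_x]$ has conditional variances $B_{x,u}=\pi_{x,u}(1-\pi_{x,u})a_{x,u}^2$. Therefore
\begin{equation}\label{e:bmo}
\E\Big[\sum_{y>t}B_{y,u}\Bigm|\cF_t\Big]=\Var(f_u(C_u)\mid\cF_t)\le1 .
\end{equation}
The martingale $\E[F\mid\cF_x]$ has increments bounded by $4$, and its predictable quadratic variation is
\[
W=\sum_{u<w}Q_{uw},\qquad Q_{uw}=\sum_x\pi_{x,u}\pi_{x,w}(a_{x,u}-a_{x,w})^2 .
\]
Note that $\E W=\sigma^2$ and that $Q_{uw}$ is a function of $C_u$ and $C_w$. Our goal is the following.

\begin{proposition}\label{p:W}
$\Var W\le C(1+\sigma^2)\log(2+\sigma)$.
\end{proposition}

We use two elementary martingale inequalities. The first is the usual energy inequality.

\begin{lemma}\label{l:mart}
\textup{(a)} Let $\phi_x\ge0$ be predictable, with $\E[\sum_{y\ge x}\phi_y\mid\cF_{x-1}]\le K$ on $\{\phi_x>0\}$. Then $\Phi=\sum_x\phi_x$ satisfies $\E\Phi^k\le k!\,K^{k-1}\E\Phi$ for $k\ge1$.

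\textup{(b)} Let $(M_x)_{x\ge t}$ be a nonnegative supermartingale. For each $x>t$, suppose that $M_x$ equals predictable values $z_x$ and $z_x'$ on two disjoint events of $\cF_x$, whose conditional probabilities given $\cF_{x-1}$ are $r_x$ and $r_x'$. Then
\[
\E\Big[\sum_{x>t}r_xr_x'(z_x-z_x')^2\ind_{\{z_x,z'_x\le K\}}\Bigm|\cF_t\Big]\le2KM_t .
\]
\end{lemma}
\begin{proof}
(a) Bound $\Phi^k$ by $k!\sum_{x_1\le\dots\le x_k}\phi_{x_1}\cdots\phi_{x_k}$ and condition successively, starting from the last index.

(b) The function $g(z)=K^2-(K-z)_+^2$ is concave and nondecreasing on $[0,\infty)$, and $0\le g(z)\le2Kz$. Suppose $z_x,z_x'\le K$ and $r_x+r_x'>0$. Replacing these two values by their weighted mean raises $\E[g(M_x)\mid\cF_{x-1}]$ by $r_xr_x'(z_x-z_x')^2/(r_x+r_x')$. By Jensen's inequality, the $x$-th term of the sum is thus at most $g(M_{x-1})-\E[g(M_x)\mid\cF_{x-1}]$. Sum over $x$.
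\end{proof}

\subsection{Light and heavy clusters}
Fix $S\subset\cR$ and call the clusters $C_v$, $v\notin S$, \emph{outer}. For $u\in S$ put
\[
T_{y,u}=\pi_{y,u}\sum_{v\notin S}\pi_{y,v}(a_{y,u}-a_{y,v})^2,\qquad
\kappa_y=\sum_{v\notin S}\pi_{y,v}a_{y,v}^2,\qquad X_{y,u}=\pi_{y,u}\kappa_y .
\]
Let $T_u=\sum_yT_{y,u}=\sum_{v\notin S}Q_{uv}$ and $T^S=\sum_{u\in S}T_u$, so that $T^S\le W$. Since $\sum_{v\notin S}\pi_{y,v}\le1-\pi_{y,u}$, the triangle inequality gives
\begin{equation}\label{e:tri}
\Big|\Big(\sum_yT_{y,u}\Big)^{1/2}-\Big(\sum_yX_{y,u}\Big)^{1/2}\Big|\le\Big(\sum_yB_{y,u}\Big)^{1/2},
\end{equation}
with $y$ ranging over any set. The advantage of $X_{y,u}$ is that it is linear in $C_u$, with coefficients that depend only on the outer clusters.

Define the \emph{mass after time $t$} of a set $E$ of vertices by
\[
m_t(E)=\sum_{y>t}p(y,E)\kappa_y,\qquad m_\infty(E)=0 .
\]
For $z\in V_t$, let $D_z^t$ consist of $z$ and the later vertices whose ancestral line first meets $V_t$ at $z$. Set
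\[
Y_t(z)=\E[m_t(D^t_z)\mid\cF_t],\qquad Y_t(E)=\sum_{z\in E\cap V_t}Y_t(z).
\]
We record two properties.
\begin{enumerate}
\item[(Y1)] If $E=C_u$, or $E=D_x$ with $x\le t$, then $Y_t(E)=\E[m_t(E)\mid\cF_t]$. This is a nonnegative supermartingale in $t$.
\item[(Y2)] The function $Y_t(\cdot)$ is determined by the sets $C_v\cap V_t$, $v\notin S$.
\end{enumerate}
Indeed, in (Y1) the set $E$ is the disjoint union of the $D^t_z$ with $z\in E\cap V_t$. For (Y2), $D_z^t$ depends only on the parents chosen after $t$, and the outer clusters depend only on these parents and on their own state at time $t$.

For $u\in S$ define
\[
\tau_u=\inf\{t\ge0:Y_t(C_u)>4\},\qquad H_u=m_{\tau_u}(C_u),\qquad H=\sum_{u\in S}H_u .
\]
Both $\tau_u$ and $H_u$ are functions of $C_u$ and the outer clusters. By (Y1), $\E H_u\ge4\P(\tau_u<\infty)$. By \eqref{e:tri} and \eqref{e:bmo}, $\E H_u\le2\E T_u+2\P(\tau_u<\infty)$. Hence $\E H_u\le4\E T_u$, and
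\begin{equation}\label{e:few}
4\sum_{u\in S}\P(\tau_u<\infty)\le\E H\le4\sigma^2 .
\end{equation}
An individual $H_u$ may be of order $\sigma^2$ and may fluctuate on that scale, so Lemma~\ref{l:add} is not enough for $H$. The next lemma, proved in Section~\ref{s:heavy}, shows that such fluctuations cancel in the sum.

\begin{lemma}\label{l:heavy}
$\cE_S(H)\le200\,\E H$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:W}]
\emph{(i) Decoupling.} Let $S$ be a uniformly random subset of $\cR$, independent of the forest, and write $\E_S$ for the average over $S$. For fixed $u\neq w$,
\[
\sum_{v\ne u,w}(Q_{uv}+Q_{wv})=2\,\E_S[T_u+T_w\mid u,w\in S].
\]
The terms of $W$ involving neither $u$ nor $w$ do not affect $\cE_{uw}$. The same is true of the $T_v$ with $v\in S\setminus\{u,w\}$. By convexity,
\[
\cE_{uw}(W)\le2\cE_{uw}(Q_{uw})+8\,\E_S[\cE_{uw}(T^S)\mid u,w\in S].
\]
The $x$-th term of $Q_{uw}$ is at most $2B_{x,u}+2B_{x,w}$. So \eqref{e:bmo} and Lemma~\ref{l:mart}(a) give $\cE_{uw}(Q_{uw})\le\E Q_{uw}^2\le8\E Q_{uw}$. Summing over pairs,
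\begin{equation}\label{e:dec}
\Var W\le16\sigma^2+32\,\E_S\,\cE_S(T^S).
\end{equation}

\emph{(ii) The light part.} Fix $S$ again. Write $T_u=T_u^-+T_u^+$, the sums of $T_{y,u}$ over $y\le\tau_u$ and over $y>\tau_u$. On $\{\tau_u\ge x\}$, \eqref{e:tri} and \eqref{e:bmo} give
\[
\E\Big[\sum_{y\ge x}T_{y,u}\Bigm|\cF_{x-1}\Big]\le2Y_{x-1}(C_u)+2\le10 .
\]
By Lemma~\ref{l:mart}(a), $\sum_u\E(T_u^-)^2\le20\sigma^2$.

\emph{(iii) Replacing $T_u^+$ by $H_u$.} Let $B_u^+=\sum_{y>\tau_u}B_{y,u}$. By \eqref{e:tri},
\[
(T_u^+-H_u)^2\le2(B_u^+)^2+8T_u^+B_u^+ .
\]
Lemma~\ref{l:mart}(a) and \eqref{e:bmo} give $\E(B_u^+)^k\le k!\,\P(\tau_u<\infty)$. With \eqref{e:few} this yields $\sum_u\E(B_u^+)^2\le2\sigma^2$ and $\sum_u\E(e^{B_u^+/2}-1)\le\sigma^2$. The last bound implies $\|\max_uB_u^+\|_2\le C\log(2+\sigma)$. As $\sum_uT_u^+\le W$, we get
\[
\sum_{u\in S}\E(T_u^+-H_u)^2\le4\sigma^2+C\|W\|_2\log(2+\sigma).
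\]

\emph{(iv) Conclusion.} Decompose $T^S=\sum_uT_u^-+\sum_u(T_u^+-H_u)+H$. Apply Lemma~\ref{l:add} to the first two sums, and Lemma~\ref{l:heavy} with \eqref{e:few} to $H$. Then \eqref{e:dec} becomes
\[
\Var W\le C\sigma^2+C\big(\sigma^2+\sqrt{\Var W}\big)\log(2+\sigma).
\]
The scheme is finite, so $\Var W<\infty$, and the proposition follows.
\end{proof}

\subsection{The mass of the heavy clusters}\label{s:heavy}

\begin{proof}[Proof of Lemma~\ref{l:heavy}]
On the event $\{\ell(x)\in S\}$, the outer clusters do not change at step $x$. By (Y2), on this event $Y_x(\cdot)$ equals a predictable function, which we denote by $\widehat Y_x(\cdot)$. Put
\[
s_x=\widehat Y_x(x),\qquad \widehat Y_{x,u}=\widehat Y_x(C_u\cap V_{x-1}).
\]
On $\{\ell(x)\in S\}$ we then have $Y_x(C_u)=\widehat Y_{x,u}+s_x\ind_{\{\ell(x)=u\}}$.

Call $u\in S$ \emph{heavy at $x$} if $\tau_u<x$ or $\widehat Y_{x,u}>4$, and \emph{light at $x$} otherwise. These notions are predictable. If $u$ is heavy at $x$ and $\ell(x)\in S$, then $\tau_u\le x$. Let $\pi_x^h$ and $\pi_x^l$ be the sums of $\pi_{x,u}$ over the heavy and the light roots of $S$.

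For $u\in S$, set $\nabla_{x,u}=H_u(x,u)-H_u(x,w)$ with any $w\in S\setminus\{u\}$. This does not depend on $w$, and
\begin{equation}\label{e:ESH}
\cE_S(H)=\E\sum_x\ \sum_{u<w,\ u,w\in S}\pi_{x,u}\pi_{x,w}(\nabla_{x,u}-\nabla_{x,w})^2 .
\end{equation}
If $u$ is heavy at $x$, then all the mass of $C_u$ after time $x$ is counted in $H_u$, so $\nabla_{x,u}=s_x$. Pairs of heavy roots therefore contribute nothing to \eqref{e:ESH}.

\medskip
\emph{(i) Steps with $s_x>4$.} If $u$ is light at $x$ and $\ell(x)=u$, then $\tau_u=x$ and $H_u(x,u)=\widehat Y_{x,u}+s_x$. Also $0\le H_u(x,w)\le\widehat Y_{x,u}\le4$ for $w\in S\setminus\{u\}$. Hence $\nabla_{x,u}-s_x\in[0,4]$ for every $u\in S$. By \eqref{e:few}, these steps contribute to \eqref{e:ESH} at most
\[
16\,\E\sum_x\pi_x^l\ind_{\{s_x>4\}}\le16\sum_u\P(\tau_u<\infty)\le4\E H .
\]

\emph{(ii) Steps with $s_x\le4$.} These contribute at most $2\cJ+2\cK$, where
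\[
\cJ=\E\sum_{x:\,s_x\le4}\ \sum_{w\text{ light at }x}\pi_{x,w}(\pi_x^h+\pi_x^l-\pi_{x,w})\nabla_{x,w}^2,
\qquad
\cK=\E\sum_{x:\,s_x\le4}\pi_x^h\pi_x^ls_x^2 .
\]
For $w\in S$ consider the supermartingale $M_t=\E[m_{t\vee\tau_w}(C_w)\mid\cF_t]\le Y_t(C_w)$, which starts at $\E H_w$. On the events $\{\ell(x)=w\}$ and $\{\ell(x)\in S\setminus\{w\}\}$, $M_x$ takes predictable values whose difference is $\nabla_{x,w}$. If $w$ is light at $x$ and $s_x\le4$, both values are at most $8$. Lemma~\ref{l:mart}(b) gives
\begin{equation}\label{e:J}
\cJ\le16\,\E H .
\end{equation}

It remains to bound $\cK$. For $x$ with $\ell(x)\in S$, let $\theta_x=\inf\{t\ge x:Y_t(D_x)>4\}$. On this event, split $s_x=\E[m_x(D_x)\mid\cF_x]$ as $s_x'+s_x''$, where
\[
s_x'=\E\Big[\sum_{x<y\le\theta_x}p(y,D_x)\kappa_y\Bigm|\cF_x\Big],\qquad s_x''=\E[m_{\theta_x}(D_x)\mid\cF_x].
\]
Like $s_x$, these are determined by the outer clusters, so we regard them as predictable. Write $\cK=\cK'+\cK''$, replacing one factor $s_x$ by $s_x'$ and by $s_x''$ respectively.

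\medskip
\emph{(iii) The term $\cK''$.} Let $w$ be light at $x$. Switch $\ell(x)$ from another root of $S$ to $w$, keeping the later parents. This adds $D_x$ to $C_w$ and leaves every function $Y_t(\cdot)$ unchanged. The new value of $\tau_w$ is therefore at most the old one, and at most $\theta_x$. So $H_w$ increases by at least $m_{\theta_x}(D_x)$, and $\nabla_{x,w}\ge s_x''$. By the Cauchy--Schwarz inequality and \eqref{e:J},
\begin{equation}\label{e:K2}
\cK''\le\sqrt{\cK\cJ}\le4\sqrt{\cK\,\E H}.
\end{equation}

\emph{(iv) The term $\cK'$.} Let $I_x$ be the indicator that $\ell(x)$ belongs to $S$ and is heavy at $x$. Let $\nu_x=\pi_x^ls_x\ind_{\{s_x\le4\}}$, so that $\nu_x\le4$. Then $\cK=\E\sum_xI_x\nu_xs_x$, and
\[
\cK'=\E\sum_{y,z}p(y,z)\kappa_y\,L_{y,z},\qquad
L_{y,z}=\sum_{x:\ z\in D_x,\ y\le\theta_x}I_x\nu_x .
\]
If $p(y,z)L_{y,z}>0$, then $z\in C_u$ for some $u\in S$ with $\tau_u<y$. Hence
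\begin{equation}\label{e:supp}
\sum_{y,z}p(y,z)\kappa_y\ind_{\{L_{y,z}>0\}}\le H .
\end{equation}

We next bound the second moment of $L$. The indices in $L_{y,z}$ lie on the ancestral line of $z$. If $x_0<x$ are two of them and $p(y,z)>0$, then $x\in D_{x_0}$ and $x<y\le\theta_{x_0}$, so $Y_x(D_{x_0})\le4$. Expand the square, sum over $y$ and over $z\in D_x$, and use $\E[m_x(D_x)\mid\cF_x]=s_x$. This gives
\[
\E\sum_{y,z}p(y,z)\kappa_yL_{y,z}^2
\le2\,\E\sum_{x_0}I_{x_0}\nu_{x_0}\Big(\nu_{x_0}s_{x_0}+\sum_{x>x_0}\nu_xs_x\ind_{\{x\in D_{x_0},\ Y_x(D_{x_0})\le4\}}\Big).
\]
On $\{I_{x_0}=1\}$, the root of $x_0$ is heavy at all later steps. So for $x>x_0$ the events $\{x\in D_{x_0}\}$ and $\{\ell(x)\in S\text{ is light at }x\}$ are disjoint. On these two events the supermartingale $Y_x(D_{x_0})$ takes predictable values, the first exceeding the second by $s_x$. Since $\nu_xs_x\le\pi_x^ls_x^2$, Lemma~\ref{l:mart}(b) with $K=4$ bounds the conditional mean of the inner sum, given $\cF_{x_0}$, by $8s_{x_0}$. Therefore
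\[
\E\sum_{y,z}p(y,z)\kappa_yL_{y,z}^2\le2(4+8)\,\E\sum_{x_0}I_{x_0}\nu_{x_0}s_{x_0}=24\,\cK .
\]
By \eqref{e:supp} and the Cauchy--Schwarz inequality, $\cK'\le\sqrt{24\,\cK\,\E H}$.

Together with \eqref{e:K2} and $\cK<\infty$, this gives $\cK\le(4+\sqrt{24})^2\E H\le80\,\E H$. In total, $\cE_S(H)\le(4+32+160)\E H$.
\end{proof}

\section{The limit theorems}\label{s:lim}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{(i) Normal approximation.} We may assume $\sigma\ge1$. Let $\Delta_x$ be the increments of $\E[F\mid\cF_x]$. The martingale inequality of Heyde and Brown \cite{HB}, in the form given in \cite{Ha}, states that
\[
d(F)\le C\Big(\sigma^{-4}\sum_x\E\Delta_x^4+\sigma^{-4}\Var W\Big)^{1/5}.
\]
Here $\sum_x\E\Delta_x^4\le16\sigma^2$, and Proposition~\ref{p:W} bounds the other term.

\emph{(ii) Moments.} Let $W_t$ be the quadratic variation up to time $t$, let $G_t=\Var(F\mid\cF_t)$, and let $N_t=\E[W\mid\cF_t]=W_t+G_t$. Given $\cF_t$, the later vertices form a forest scheme in which $C_u\cap V_t$ acts as one root. So Proposition~\ref{p:W} gives $\Var(W\mid\cF_t)\le C(1+N_t)^{3/2}$.

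A switch changes $F$ by at most $4$. Hence the possible values of $\sqrt{G_t}$ given $\cF_{t-1}$ differ by at most $4$. As $\E[G_t\mid\cF_{t-1}]\le G_{t-1}$, we get $\sqrt{G_t}\le\sqrt{G_{t-1}}+4$. Also $W_t\le W_{t-1}+16$, and therefore $N_t\le2N_{t-1}+48$.

Let $K_j=4^j(\sigma^2+48)$, and let $\eta_j$ be the first time at which $N_t>K_j$. On $\{\eta_j<\infty\}$ we have $N_{\eta_j}\le3K_j$. Kolmogorov's maximal inequality then gives
\[
\P(\eta_{j+1}<\infty\mid\cF_{\eta_j})\le CK_j^{3/2}/K_j^2\le C2^{-j}.
\]
Thus $\P(W>K_j)\le C^j2^{-j(j-1)/2}$, and $\E W^{p/2}\le C_p(1+\sigma)^p$. We conclude by Burkholder's inequality \cite{Bu}, which states that $\E|F-\E F|^p\le C_p(\E W^{p/2}+\E\max_x|\Delta_x|^p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lind}]
Choose $\epsilon_n\to0$ so slowly that the hypothesis holds with $\epsilon_n$ in place of $\epsilon$. Let $F_n'$ be the statistic with summands $f_{n,u}\ind_{\{|f_{n,u}|\le\epsilon_n\sigma_n\}}$. By Lemma~\ref{l:add}, $\Var(F_n-F_n')=o(\sigma_n^2)$. So $F_n'/(\epsilon_n\sigma_n)$ has summands bounded by $1$ and variance asymptotic to $\epsilon_n^{-2}$. Apply Theorem~\ref{t:main} and Slutsky's lemma.
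\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:func}]
Increments of $F_n$ are cluster statistics with bounded summands. By Theorem~\ref{t:main} and \eqref{e:holder},
\[
\|F_n(j)-F_n(i)\|_p\le C_p'\,\sigma_n\big((j-i)/n\big)^{\gamma/2},\qquad p\ge2 .
\]
With $p>2/\gamma$, Kolmogorov's criterion shows that the linear interpolations are tight in $C([0,1],\R^k)$. The step processes are then tight, with the same limit points.

Consider a linear combination of the values at finitely many times. It is a cluster statistic with bounded summands, and $\sigma_n\to\infty$ by \eqref{e:holder}. Pass to a subsequence along which its variance divided by $\sigma_n^2$ has a limit $v$. Then the normalized combination converges to $\mathcal N(0,v)$, by Theorem~\ref{t:main} if $v>0$ and trivially if $v=0$. So all limit points are Gaussian. The moment bound gives uniform integrability, and hence convergence of the covariances.
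\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fbm}]
For $i<j$, independence of the signs and stationarity give
\[
\E|U^\varepsilon(j)-U^\varepsilon(i)|^2=\E U(j-i),\qquad
\E|Z^\varepsilon(j)-Z^\varepsilon(i)|^2=\E Z(j)-\E Z(i)\le\E Z(j-i).
\]
Regular variation identifies the limiting covariances. Potter's bounds give \eqref{e:holder} for any $\gamma>0$ below the index. The two components in the last assertion are cluster statistics with bounded summands, and they are orthogonal at all pairs of times. So they also satisfy \eqref{e:holder}, and their jointly Gaussian limits are independent.
\end{proof}

\section{The Lee--Yang property}\label{s:LY}

\begin{proof}[Proof of Theorem~\ref{t:LY}]
Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. Substituting for one variable a convex combination of the others preserves stability.

So does reduction modulo $s^2-1$ in one variable $s$. To see this, fix the other variables in the right half-plane, and call the resulting polynomial $q(s)$. Each root of $q$ is at least as close to $-1$ as to $1$, so $|q(-1)|\le|q(1)|\ne0$. The reduced polynomial is affine and has the same values at $\pm1$. Its root, if it has one, therefore has nonpositive real part.

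For $0\le t\le n$, let $P_t$ be the multiaffine polynomial in $(s_z)_{z\in V_t}$ whose values on $\{-1,1\}^{V_t}$ are
\[
P_t(s)=\E\prod_{x=1}^n\Big(\frac{1+\varphi_x}2+\frac{1-\varphi_x}2s_x\Big),
\]
where each vertex $x>t$ copies the value of its parent. Since $|\varphi_x|\le1$, every factor of $P_n$ is stable. We obtain $P_{t-1}$ from $P_t$ by substituting $s_t=\sum_zp(t,z)s_z$ and then reducing each variable modulo $s_z^2-1$. Hence $P_0$ is stable. With $z_u=(1+s_u)/2$, the left side of \eqref{e:LY} is multiaffine and agrees with $P_0$ on $\{-1,1\}^\cR$. So it equals $P_0$, which proves \eqref{e:LY}.

Now take $\varphi_x=-1$ on $A$ and $\varphi_x=1$ elsewhere, with $s_u=s$ on $\Lambda$ and $s_u=1$ elsewhere. Then $P_0=\E s^U$ has no zero with $\re s>0$. It is thus a product of linear and quadratic factors with nonnegative coefficients. Normalized at $s=1$, these are generating functions of $\{0,1,2\}$-valued variables. The bound on $d(U)$ follows from the Berry--Esseen theorem.

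If $\Lambda=\cR$, then $U\equiv|A|$ modulo $2$. The zeros are then symmetric under $s\mapsto-s$, hence purely imaginary. So $\E s^U$ is a power of $s$ times factors of the form $1-r+rs^2$ with $0<r<1$.
\end{proof}

\section{The Hammond--Sheffield forest}\label{s:HS}

In this section constants depend on $\mu$, and every vertex counts as its own ancestor. Let $q_k=\P(k\in D_0)$. Doney's strong renewal theorem \cite{Do} gives $q_k\sim c'k^{\alpha-1}$ under our assumption on $\mu$. Hence
\[
g(k):=\sum_{j\ge0}q_jq_{j+|k|}\le C(1+|k|)^{2\alpha-1}.
\]
Two ancestral lines are independent until they meet. So $y$ and $y'$ lie in the same tree with probability at most $g(y-y')$. Put $A=\{1,\dots,n\}$ and $m=n^{1/(1-\alpha)}$, so that $n^\gamma=nm^{-\alpha}=m^{1-2\alpha}$.

\begin{lemma}\label{l:prog}
$\E\min(1,r|D_0|)\le C\sqrt r$ for $0<r\le1$.
\end{lemma}
\begin{proof}
Mark the vertices independently with probability $r$, and let $\theta$ be the probability that $D_0$ contains a mark. The left side is at most $2\theta$. Let $N$ be the number of children $y$ of $0$ such that $D_y$ contains a mark. Then $\E N=\theta\le r+\P(N\ge1)$, so $\P(N\ge2)\le r$.

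Fix $b<b'$ in the support of $\mu$ with $g(b'-b)\le1/4$. Condition on both being children of $0$, and treat them as roots. With $f(E)=1-(1-r)^{|E|}$, we have $\E f(C_{b'})=\theta$ and $\E f(C_b)\ge(1-q_{b'-b})\theta\ge3\theta/4$.

Apply \eqref{e:cov} to finite truncations. Subadditivity of $f$ gives $0\le a_{x,b},a_{x,b'}\le\theta$. Disjoint ancestral paths use independent choices, so $\E\pi_{x,b}\pi_{x,b'}\le q_{x-b}q_{x-b'}$ for $x>b'$. The covariance of $f(C_b)$ and $f(C_{b'})$ is thus at least $-\theta^2/4$. We conclude that $r\ge\P(N\ge2)\ge\mu(b)\mu(b')\theta^2/2$.
\end{proof}

For $b\ge0$, let $J(b)$ be the number of ancestors $y>-b$ of $A$ whose parent is at most $-b$. Clearly $Z(n)\le J(b)$.

\begin{lemma}\label{l:cross}
For $n\ge2$ there is $b\le2m$ with $\E J(b)\le Cn^\gamma$.
\end{lemma}
\begin{proof}
Let $I(x)$ be the mean number of ancestors of $A$ in $(-x,n]$, for $x=2,4,8,\dots$. Whether $y$ is such an ancestor is independent of $R_y$. Therefore
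\[
\sum_{x/2<b\le x}\E J(b)\le I(x)\,\E\min(R_0,x)\le CI(x)x^{1-\alpha},
\]
and some $b\le x$ satisfies $\E J(b)\le CI(x)x^{-\alpha}$.

The ancestors of $A$ in $(-2x,-b]$ are the ancestors of the at most $J(b)$ points at which lines jump into this interval. The set $E$ of these points is independent of $(R_y)_{y\le-b}$. Condition on $E$, and translate both $E$ and the interval by a uniform element of $\{1,\dots,2x\}$. This does not change the mean number of ancestors of $E$ in the interval. All translates lie in a fixed interval of length $4x$. Each vertex of it is an ancestor of the translated set with probability at most $\E\min(1,|D_0||E|/(2x))$. By Lemma~\ref{l:prog}, the mean number of ancestors is at most $C\sqrt{x|E|}$.

Jensen's inequality now gives $I(2x)\le I(x)+C\sqrt{I(x)x^{1-\alpha}}$. Hence $\sqrt{I(2x)}\le\sqrt{I(x)}+Cx^{(1-\alpha)/2}$. Since $I(2)\le n+2$, we obtain $I(x)\le C(n+x^{1-\alpha})$. Take $x\in[m,2m)$.
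\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:HS}]
\emph{(i) Upper bounds.} The summands of $Z(j)-Z(i)$ and of $U(j)-U(i)$ lie in $[-1,1]$ and vanish unless the cluster meets $(i,j]$. By Lemmas~\ref{l:add} and~\ref{l:cross}, both variances are at most $2\E Z(j-i)\le C(j-i)^\gamma$. This gives \eqref{e:holder} with $\sigma_n^2=n^\gamma$.

\emph{(ii) Lower bounds.} Let $F$ be $Z(n)$ or $U(n)$. The $R_i$ are independent, so $\Var F\ge\sum_i\Var\E[F\mid R_i]$. Fix $r_1<r_0$ and $r_2>r_1$ in the support of $\mu$, with $g(r_2-r_1)\le1/2$. We show that for a large constant $L$, all large $n$ and all $r_0<i\le n$,
\begin{equation}\label{e:gap}
\E[F\mid R_i\ge Lm]-\E[F\mid R_i=r_0]\ge c_1>0 .
\end{equation}
It then follows that $\Var\E[F\mid R_i]\ge c_1^2\mu(r_0)\P(R_0\ge Lm)\ge c_2m^{-\alpha}$, and so $\Var F\ge c_3n^\gamma$.

Remove the edge from $i$ to its parent. Put $A'=A\setminus D_i$ and $z=i-r_0\in A'$. Let $k$ be the number of points of $A'$ in the tree of $z$. Restoring the edge attaches $D_i$ to the tree of $i-R_i$.

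Take $L\ge3$ and condition on $R_i\ge Lm$. Then $i-R_i\le-b$, with $b$ from Lemma~\ref{l:cross}. The lines of $A'$ enter $(-\infty,-b]$ at a set of points of mean size at most $Cn^\gamma$. This set is independent of $R_i$ and of $(R_y)_{y\le-b}$. The conditional law of $R_i$ has atoms at most $C/(Lm)$, so the conditional mean of $g(R_i+y)$ is at most $C(Lm)^{2\alpha-1}$, uniformly in $y$. Hence the tree of $i-R_i$ meets $A'$ with probability at most $Cn^\gamma(Lm)^{2\alpha-1}=CL^{2\alpha-1}$.

Outside this event, compare the long jump with the jump $R_i=r_0$. It raises $Z(n)$ by $1$. It raises $U(n)$ by $2$ if $|D_i\cap A|$ and $k$ are both odd, and leaves $U(n)$ unchanged otherwise. On the exceptional event the changes are bounded. So \eqref{e:gap} follows, for large $L$, once $\P(D_i=\{i\},\ k\text{ odd})$ is bounded below.

Let $j=z+r_1$, so that $z<j<i$. With a fixed positive probability, no vertex other than $i$ chooses $i$ or $j$ as its parent. Independently, $z$ and $j-r_2$ lie in different trees with probability at least $1/2$. Both events are independent of $R_j$. On their intersection, $D_i=\{i\}$, and the choices $R_j=r_1$ and $R_j=r_2$ give values of $k$ that differ by one. One of these values is odd, which gives the required bound.

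The remaining assertions follow from Theorems~\ref{t:main}, \ref{t:func} and~\ref{t:LY}.
\end{proof}

\end{document}
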